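\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathtools}
\numberwithin{equation}{section}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\foz}{\mathfrak{oz}}
\newcommand{\fess}{\mathfrak{ess}}
\newcommand{\ARI}{\mathsf{ARI}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\mantar}{\mathsf{mantar}}
\newcommand{\pari}{\mathsf{pari}}
\newcommand{\Neg}{\mathsf{neg}}
\newcommand{\ganit}{\mathsf{ganit}}
\newcommand{\adari}{\mathsf{adari}}
\newcommand{\leng}{\mathsf{leng}}
\newcommand{\Eter}{\fE\text{-}\mathsf{ter}}
\newcommand{\Eins}{\fE\text{-}\mathsf{ins}}
\newcommand{\Osh}{\fO\text{-}\mathsf{sh}}
\newcommand{\alal}{\ARI_{\underline{\mathsf{al}}/\underline{\mathsf{al}}}}
\newcommand{\alol}{\ARI_{\underline{\mathsf{al}}/\underline{\mathfrak{ol}}}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
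\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\lkv}{\mathfrak{lkv}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\vx}[1]{\langle #1\rangle}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Ecalle's senary relation without dimorphy, and a partial converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B40, 11M32.}
\keywords{bimoulds, senary relation, dimorphy, Kashiwara--Vergne Lie algebra}

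\begin{document}
\begin{abstract}
We express the defect of \'Ecalle's senary relation, for an arbitrary bimould, through the twisted shuffle relations in which one factor is a single letter. This gives a criterion for the senary relation in any characteristic. We also prove a converse up to length $4$, and up to length $5$ in odd weight, which settles the Raphael--Schneps conjecture in depth $4$. As an application, the double shuffle Lie algebra of every finite abelian group embeds into a Kashiwara--Vergne Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}
\'Ecalle's \emph{senary relation} \cite[(3.58)]{ecalle} is the six-term equation
\begin{equation}\label{eq:senary}
\Eter(B)=(\push\circ\mantar\circ\Eter\circ\mantar)(B)
\end{equation}
attached to a flexion unit $\fE$. Kawamura \cite[Theorem 1.1]{kaw2} proved it in characteristic $0$ for every $B\in\alol$. This means three assumptions: $B$ is alternal, $\swap(B)$ is $\fO$-alternal for the conjugate unit $\fO$, and $B$ is even in length $1$. We determine how much of this dimorphy the relation needs, and study how much can be recovered from it. The symbols are recalled in Section \ref{sec:prelim}.

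Consider the $\fO$-alternality relations of $\swap(B)$ in which one of the two words is a single letter. Their left-hand sides form a bimould $\Eins(B)$. When it vanishes in all lengths $\ge2$, we call $\swap(B)$ \emph{weakly $\fO$-alternal}. Our first theorem says that $\Eter$ can be replaced by $\Eins$ in \eqref{eq:senary}.

\begin{theorem}[$=$ Theorem \ref{thm:identity} $+$ Corollary \ref{cor:senary}]\label{thm:A}
Let $\fE$ be any odd bimould of length $1$, over any commutative ring. Then, as operators on $\ARI$,
\[\Eter-\push\circ\mantar\circ\Eter\circ\mantar=\Eins-\push\circ\mantar\circ\Eins\circ\mantar.\]
Hence a $\mantar$-invariant bimould $B$ satisfies \eqref{eq:senary} if and only if $\Eins(B)$ is invariant under $\push\circ\mantar$. If moreover $\swap(B)$ is weakly $\fO$-alternal, then \eqref{eq:senary} holds in every length $\ge2$.
\end{theorem}

In length $1$, the equation \eqref{eq:senary} is the parity condition itself, so Theorem \ref{thm:A} contains Kawamura's theorem. The proof uses neither the secondary bimoulds nor the tripartite identity.

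For alternal $B$, the senary relation is thus the vanishing of one of the two eigencomponents of $\Eins(B)$ under the involution $\push\circ\mantar$. If the other one vanishes as well, the full dimorphy comes back in low length.

\begin{theorem}[$=$ Theorem \ref{thm:converse}]\label{thm:B}
Let $\fE$ be a flexion unit in characteristic $0$. Let $B$ be alternal and even in length $1$, with $\swap(B)$ weakly $\fO$-alternal. Then $B$ agrees with an element of $\alol$ up to length $4$. If $(\pari\circ\Neg)(B)=-B$, this holds up to length $5$.
\end{theorem}

The polar unit $\fE=1/u$ links these statements to the double shuffle Lie algebra $\dmr_0$, the Kashiwara--Vergne Lie algebra $\krv_2$, and their linearized versions $\ls$ and $\lkv$. Raphael and Schneps conjectured that the inclusion $\ls\subset\lkv$ is an equality. This is known in depth $\le3$ \cite{fkrs}, and by computer in a finite range of weights \cite{nw}.

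\begin{corollary}[$=$ Corollaries \ref{cor:lkv} and \ref{cor:krv}]
We have $\ls=\lkv$ in depth $4$ for all weights, and in depth $5$ for all odd weights. Every element of $\krv_2$ of weight $n\ge6$ satisfies the double shuffle relations of total depth $\le4$, and those of total depth $5$ if $n$ is odd.
\end{corollary}

Schneps \cite{sch12} deduced an injection $\dmr_0\hookrightarrow\krv_2$ from the senary relation, and unconditional proofs are given in \cite{sch25,ef,kaw2}. Theorem \ref{thm:A} allows one layer of variables to run over a group, which gives the following extension.

\begin{theorem}[$=$ Theorem \ref{thm:cyclotomic}]\label{thm:C}
For every finite abelian group $\Gamma$, there is an injection $\dmr_0^\Gamma\hookrightarrow\krv_{|\Gamma|+1}$ of Lie algebras, where $\dmr_0^\Gamma$ is Racinet's double shuffle Lie algebra.
\end{theorem}

The closest earlier work is due to Kawamura and Maesaka \cite{km}. They show that the Kashiwara--Vergne equations are equivalent to the shuffle relations together with the harmonic relations having one factor of depth $1$. So, for alternal polynomial moulds and the polar unit, it was known that the weak relations suffice for \eqref{eq:senary}. Theorem \ref{thm:A} goes further by giving an identity with no hypothesis on $B$. Related results are in Howarth--Ren \cite{hr} and Ren \cite{ren}. A depth-graded analogue of Theorem \ref{thm:C} is due to Furusho and Komiyama \cite{fk}. Our coordinates, and the use of lattice bases in Section \ref{sec:converse}, follow Goncharov \cite{gon}.

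We do not prove the converse in all lengths. It would imply $\dmr_0=\krv_2$ in weights $\ge2$, which to our knowledge is open. The first case left undecided is the $\Neg$-odd part in length $5$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
We follow \cite{kaw1,kaw2}. A letter is a pair $w=\binom uv$. A bimould has, in each length $r$, a component which is a function of $r$ letters. The space $\ARI$ consists of the bimoulds vanishing in length $0$, and $\Fil^{\ge m}$ of those vanishing in lengths $<m$. The component of length $r$ is denoted by $\leng_r$.

Sections \ref{sec:prelim} and \ref{sec:senary} use only ring operations and integral substitutions that extend to invertible changes of variables. They therefore apply over any commutative ring, to functions with poles, and to the case where the $v_i$ run over an abelian group.

The operator $\Neg$ changes the sign of all letters, and $\pari$ multiplies the length $r$ component by $(-1)^r$. We also use
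\begin{align*}
\mantar(B)(w_1,\dots,w_r)&=(-1)^{r-1}B(w_r,\dots,w_1),\\
\push(B)(w_1,\dots,w_r)&=B\binom{-u_1-\dots-u_r,\ u_1,\ \dots,\ u_{r-1}}{-v_r,\ v_1-v_r,\ \dots,\ v_{r-1}-v_r},\\
\swap(B)(w_1,\dots,w_r)&=B\binom{v_r,\ v_{r-1}-v_r,\ \dots,\ v_1-v_2}{u_1+\dots+u_r,\ \dots,\ u_1+u_2,\ u_1}.
\end{align*}
A bimould is \emph{alternal} if it vanishes on the shuffle product $\sh$ of any two non-empty words. The antipode identity of the shuffle algebra, which holds over $\bbZ$, shows that alternal bimoulds are $\mantar$-invariant.

Fix a bimould $\fE$ of length $1$ with $\fE(-w)=-\fE(w)$, and put $\fO\binom uv=\fE\binom vu$. The operator $\Eter$ is the identity in length $1$, and for $r\ge2$,
\begin{multline*}
\Eter(B)(w_1,\dots,w_r)=B(w_1,\dots,w_r)-B(w_1,\dots,w_{r-1})\fE(w_r)\\
+B\left(w_1,\dots,w_{r-2},\tbinom{u_{r-1}+u_r}{v_{r-1}}\right)\fE\tbinom{u_r}{v_r-v_{r-1}}.
\end{multline*}

\subsection{Weak twisted symmetries}
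For letters $a=\binom cX$ and $b=\binom{c'}{X'}$, put
\[a\rceil_b=\binom{c+c'}{X},\qquad o(a,b)=\fO\binom{c'}{X'-X},\qquad a\diamond b=o(a,b)\,a\rceil_b+o(b,a)\,b\rceil_a.\]
Here $a\diamond b$ is a formal linear combination of letters, and bimoulds are extended linearly in each argument. We have $a\diamond b=b\diamond a$ and $o(-a,-b)=-o(a,b)$.

\begin{definition}
For $M\in\ARI$, define $\Osh(M)\in\ARI$ by
\[\Osh(M)(w,b_1,\dots,b_s)=M(w\sh b_1\cdots b_s)-\sum_{j=1}^sM(b_1,\dots,b_j\diamond w,\dots,b_s)\qquad(s\ge0),\]
and put $\Eins=\swap\circ\Osh\circ\swap$. We call $M$ \emph{weakly $\fO$-alternal} if $\Osh(M)$ vanishes in all lengths $\ge2$. For $\fO=0$ we say \emph{weakly alternal}.
\end{definition}

We call $\fE$ a \emph{flexion unit} if it satisfies the tripartite identity. This is equivalent to the same identity for $\fO$, which reads
\begin{equation}\label{eq:tripartite}
o(a,b)\,o(a,w)=o(b,w)\,o(a,b\rceil_w)+o(w,b)\,o(a,w\rceil_b).
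\end{equation}
The operator $\ganit(\foz)$ has the following description \cite[Lemma 3.9]{kaw1}. Cut a word into non-empty consecutive blocks. In a block $\beta=a\ell_1\cdots\ell_m$, call $a$ the \emph{leader} and the $\ell_i$ the \emph{followers}. Let $\hat\beta$ be the letter whose upper entry is the sum of the upper entries of $\beta$ and whose lower entry is that of $a$. Put $\pi(\beta)=\prod_io(a,\ell_i)$. Then
\begin{equation}\label{eq:ganit}
\ganit(\foz)(M_0)(\mathbf w)=\sum_{\mathbf w=\beta_1\cdots\beta_t}\pi(\beta_1)\cdots\pi(\beta_t)\,M_0(\hat\beta_1,\dots,\hat\beta_t).
\end{equation}
A bimould is \emph{$\fO$-alternal} if it equals $\ganit(\foz)(M_0)$ with $M_0$ alternal. The space $\alol$ consists of the alternal bimoulds that are even in length $1$ and have an $\fO$-alternal swappee. The space $\alal$ is the case $\fO=0$.

\begin{lemma}\label{lem:weak}
If $\fE$ is a flexion unit, every $\fO$-alternal bimould is weakly $\fO$-alternal.
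\end{lemma}
\begin{proof}
Let $M=\ganit(\foz)(M_0)$ with $M_0$ alternal, and let $\mathbf b=b_1\cdots b_s$ be non-empty. Expand $M(w\sh\mathbf b)$ by \eqref{eq:ganit} and sort the terms by the role of $w$.

The terms in which $w$ is a block by itself add up to
\[\sum_{\mathbf b=\beta_1\cdots\beta_t}\pi(\beta_1)\cdots\pi(\beta_t)\,M_0(w\sh\hat\beta_1\cdots\hat\beta_t)=0.\]

The terms in which $w$ is a leader with first follower $b_j$ are exactly the terms of $o(w,b_j)M(\dots,w\rceil_{b_j},\dots)$ in which the merged letter is a leader.

Finally, let $w$ be a follower. Deleting it leaves a decomposition of $\mathbf b$ with a marked block $a\ell_1\cdots\ell_m$. The $m+1$ possible places of $w$ in this block all give the same term $T$. Compare this with the unused terms of $\sum_jM(\dots,b_j\diamond w,\dots)$ for the same decomposition and marked block. The choice $b_j=a$, with merged letter $a\rceil_w$, gives $T$. Each choice $b_j=\ell_i$ gives two terms, whose sum is $T$ by \eqref{eq:tripartite}. Every term has now been used once, so $\Osh(M)(w,\mathbf b)=0$.
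\end{proof}

\subsection{Vertex coordinates}
Let $V_j=\binom{c_j}{X_j}$, for $0\le j\le r$, be letters with $c_0+\dots+c_r=0$. We call them \emph{vertices} and write
\[B\vx{V_0,\dots,V_r}=B\binom{X_1-X_0,\ X_2-X_1,\ \dots,\ X_r-X_{r-1}}{c_1+\dots+c_r,\ c_2+\dots+c_r,\ \dots,\ c_r}.\]
Every word of length $r$ arises in this way. Substituting in the definitions gives
\begin{align}
B\vx{V_0,\dots,V_r}&=\swap(B)\binom{c_r,\ \dots,\ c_1}{X_r-X_0,\ \dots,\ X_1-X_0},\label{eq:vswap}\\
\push(B)\vx{V_0,\dots,V_r}&=B\vx{V_r,V_0,\dots,V_{r-1}},\label{eq:vpush}\\
\mantar(B)\vx{V_0,\dots,V_r}&=(-1)^{r-1}B\vx{-V_r,\dots,-V_0}.\label{eq:vmantar}
\end{align}

\section{Senary relation}\label{sec:senary}
In this section $\fE$ is only assumed to be odd.

\begin{lemma}\label{lem:vertex}
For $B\in\ARI$ and $r\ge2$, we have
\begin{align}
\Eins(B)\vx{V_0,\dots,V_{r-1},W}&=\sum_{i=0}^{r-1}B\vx{\dots,V_i,W,\dots}-\sum_{j=1}^{r-1}B\vx{\dots,V_j\diamond W,\dots},\label{eq:vins}\\
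\Eter(B)\vx{V_0,\dots,V_{r-1},W}&=B\vx{V_0,\dots,V_{r-1},W}-B\vx{V_0,\dots,V_{r-1}\diamond W}.\label{eq:vter}
\end{align}
In \eqref{eq:vins}, the vertices $V_0,\dots,V_{r-1}$ keep their order, and $W$ is inserted after $V_i$ or merged with $V_j$.
\end{lemma}
\begin{proof}
The first formula follows from \eqref{eq:vswap}, because $o$ depends on the lower entries only through their difference. For the second, put $V_r=W$ and let $(w_1,\dots,w_r)$ be the corresponding word. Then $o(V_{r-1},V_r)=\fE(w_r)$ and
\[o(V_r,V_{r-1})=\fE\tbinom{-u_r}{v_{r-1}-v_r}=-\fE\tbinom{u_r}{v_r-v_{r-1}}.\]
The sequences ending in $V_{r-1}\rceil_{V_r}$ and in $V_r\rceil_{V_{r-1}}$ correspond to the words $(w_1,\dots,w_{r-1})$ and $\bigl(w_1,\dots,w_{r-2},\binom{u_{r-1}+u_r}{v_{r-1}}\bigr)$ respectively.
\end{proof}

\begin{theorem}\label{thm:identity}
The operator $K=\Eins-\Eter$ on $\ARI$ satisfies
\[K=\push\circ\mantar\circ K\circ\mantar.\]
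\end{theorem}
\begin{proof}
Both sides vanish in length $1$. For $r\ge2$, Lemma \ref{lem:vertex} gives
\begin{equation}\label{eq:K}
K(B)\vx{V_0,\dots,V_{r-1},W}=\sum_{i=0}^{r-2}B\vx{\dots,V_i,W,V_{i+1},\dots}-\sum_{j=1}^{r-2}B\vx{\dots,V_j\diamond W,\dots}.
\end{equation}
The first sum runs over the gaps of the sequence $V_0,\dots,V_{r-1}$ and the second over its interior vertices. Both index sets are stable under reversal of the sequence.

By \eqref{eq:vpush} and \eqref{eq:vmantar}, every bimould $N$ satisfies
\[(\push\circ\mantar)(N)\vx{V_0,\dots,V_{r-1},W}=(-1)^{r-1}N\vx{-V_{r-1},\dots,-V_0,-W}.\]
Take $N=K(\mantar(B))$ and expand it by \eqref{eq:K}. The resulting terms are
\begin{align*}
(-1)^{r-1}\mantar(B)\vx{\dots,-V_{i+1},-W,-V_i,\dots}&=B\vx{\dots,V_i,W,V_{i+1},\dots},\\
(-1)^{r-1}\mantar(B)\vx{\dots,(-V_j)\diamond(-W),\dots}&=B\vx{\dots,V_j\diamond W,\dots}.
\end{align*}
In the second line, \eqref{eq:vmantar} contributes $(-1)^{r-2}$ and the oddness of $o$ contributes $-1$. We recover the right-hand side of \eqref{eq:K}.
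\end{proof}

The same two rules, applied to \eqref{eq:vter}, give for $r\ge2$
\begin{multline}\label{eq:vright}
(\push\circ\mantar\circ\Eter\circ\mantar)(B)\vx{V_0,\dots,V_{r-1},W}\\
=B\vx{W,V_0,\dots,V_{r-1}}-B\vx{V_0\diamond W,V_1,\dots,V_{r-1}}.
\end{multline}

\begin{corollary}\label{cor:senary}
Let $B\in\ARI$ be $\mantar$-invariant.
\begin{enumerate}
\item The relation \eqref{eq:senary} holds in length $r$ if and only if $\leng_r(\Eins(B))$ is invariant under $\push\circ\mantar$.
\item If $\swap(B)$ is weakly $\fO$-alternal, the two sides of \eqref{eq:senary} differ by $\leng_1(B-\Neg(B))$.
\end{enumerate}
In particular, if $\fE$ is a flexion unit, every element of $\alol$ satisfies \eqref{eq:senary}.
\end{corollary}
\begin{proof}
Part (1) is Theorem \ref{thm:identity}. In (2) we have $\Eins(B)=\leng_1(B)$, and $\push\circ\mantar=\Neg$ in length $1$. The last assertion follows from Lemma \ref{lem:weak}.
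\end{proof}

\begin{remark}
Part (2) applies to bimoulds that are not alternal. For $\fE=0$, an example is $B=u_1u_3-u_2(u_1+u_2+u_3)$ in length $3$. Its swappee $2v_1v_3-v_1v_2-v_2v_3$ is weakly alternal, while $B(u,u,u)\ne0$ in characteristic $0$.
\end{remark}

\section{From senary relation to dimorphy}\label{sec:converse}
From now on we work over a field $\bbK$ of characteristic $0$.

\subsection{The linearized problem}
The key step is the following vanishing statement.

\begin{lemma}\label{lem:flip}
Let $A$ be an alternal bimould of length $4$ such that $A\vx{V_0,\dots,V_4}$ is antisymmetric in the five vertices. Then $A=0$.
\end{lemma}
\begin{proof}
For a vector $p\in\bbZ^4$ put $u(p)=\sum p_iu_i$, and for a linear form $\lambda$ on $\bbZ^4$ put $v(\lambda)=\sum\lambda_iv_i$. Let $(P_0,\dots,P_4)$ be an affine basis of $\bbZ^4$. This means that the \emph{edges} $e_i=P_i-P_{i-1}$ form a basis. With $(e_i^*)$ the dual basis, set
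\[F(P_0,\dots,P_4)=A\binom{u(e_1),\dots,u(e_4)}{v(e_1^*),\dots,v(e_4^*)}.\]
Permuting the edges permutes the letters of $A$. On the other hand, $F(P_0,\dots,P_4)=A\vx{V_0,\dots,V_4}$, where $X_j=u(P_j)$ and $c_j$ is the value of $v$ on the linear part of the $j$-th barycentric coordinate. So permuting the points permutes the vertices. Since $\det(e_1,\dots,e_4)=\pm1$ is antisymmetric in the points, we can write
\[F(P_0,\dots,P_4)=\det(e_1,\dots,e_4)\,f(\{P_0,\dots,P_4\}),\]
with $f$ a function of \emph{unordered} affine bases.

Take points $p_1,\dots,p_4$ and a vector $e$ such that $e$ and the three vectors $p_{i+1}-p_i$ form a basis. Write $p'=p+e$. Alternality, applied to the shuffle of $e$ with these three vectors, gives
\begin{equation}\label{eq:stair}
\sum_{k=1}^4(-1)^{k-1}f(\{p_1,\dots,p_k,p_k',\dots,p_4'\})=0.
\end{equation}

Now let $\{a,b,c,P,Q\}$ be any affine basis, and complete $a,b,c$ to a parallelogram by $d=b+c-a$. For $t\in\{a,b,c,d\}$, let $f_t$ be the value of $f$ on $\{a,b,c,d,P,Q\}\setminus\{t\}$. Put $e=c-a$, so that $a'=c$ and $b'=d$. Apply \eqref{eq:stair} to $(a,b,P-e,Q-e)$ and to $(b,a,P-e,Q-e)$. The terms with $k=3,4$ are the same in both equations. Comparing the remaining terms gives
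\[f_b-f_c=f_a-f_d.\]
Exchanging $b$ and $c$ gives $f_c-f_b=f_a-f_d$. Hence $f_a=f_d$. In other words, $f$ does not change when a point $a$ is replaced by $b+c-a$, for any two other points $b$ and $c$.

Exchanging the edges $e_i$ and $e_{i+1}$ replaces $P_i$ by $P_{i-1}+P_{i+1}-P_i$. This preserves $f$ and changes the sign of the determinant. So $A$ is antisymmetric in its four letters, and therefore invariant under their reversal, which is an even permutation. But $\mantar$-invariance says that reversal changes the sign of $A$. Thus $A=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $A$ be an alternal bimould of length $r$, with $2\le r\le5$, whose swappee is weakly alternal. Put $A^\pm=(A\pm\Neg(A))/2$. Then $A^+\in\alal$. If $r\le4$, then $A^-=0$.
\end{proposition}
\begin{proof}
Both $A^+$ and $A^-$ satisfy the hypotheses, so we may assume $\Neg(A)=\varepsilon A$ with $\varepsilon=\pm1$. By Corollary \ref{cor:senary} with $\fE=0$, the bimould $A$ is $\push$-invariant. Hence $A\vx{V_0,\dots,V_r}$ is cyclically invariant, and \eqref{eq:vmantar} gives
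\begin{equation}\label{eq:reversal}
A\vx{V_0,V_1,\dots,V_r}=\varepsilon(-1)^{r-1}A\vx{V_0,V_r,\dots,V_1}.
\end{equation}

Let $L$ be the free Lie algebra over $\bbQ$ on $t_1,\dots,t_r$. Put $M=\swap(A)$ and
\[m=\sum_{\sigma\in S_r}M(w_{\sigma(1)},\dots,w_{\sigma(r)})\,t_{\sigma(1)}\cdots t_{\sigma(r)},\]
an element of $U(L)$ with coefficients in a $\bbQ$-vector space of functions. Weak alternality says that $m$ is killed by the derivations $\partial/\partial t_i$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is a free right $U([L,L])$-module on the ordered monomials in the $t_i$. These derivations kill $[L,L]$ and act on the ordered monomials as ordinary partial derivatives. Therefore $m$ lies in $U([L,L])$.

A product of three elements of $[L,L]$ has degree at least $6$. So $m=m_1+m_2$, where $m_1$ is a Lie element and $m_2$ is a combination of anticommutators of two elements of $[L,L]$. The antipode multiplies $m_1$ by $-1$ and fixes $m_2$. By \eqref{eq:reversal}, it multiplies $m$ by $-\varepsilon$.

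If $\varepsilon=1$, then $m=m_1$. Lie elements are orthogonal to shuffles, so $M$ is alternal.

If $\varepsilon=-1$, then $m=m_2$, which is zero for $r\le3$. For $r=4$, it is a combination of the elements $[t_i,t_j][t_k,t_l]+[t_k,t_l][t_i,t_j]$. Hence $M$ is antisymmetric in its first two letters. By \eqref{eq:vswap} and cyclic invariance, $A\vx{V_0,\dots,V_4}$ changes sign under every exchange of adjacent vertices. Lemma \ref{lem:flip} now gives $A=0$.
\end{proof}

In depth $r\ge2$, the space $\lkv$ consists of the alternal, $\push$-invariant polynomials in $u_1,\dots,u_r$ whose swappee has vanishing sum over the cyclic permutations of its letters. The subspace $\ls$ consists of the polynomials in $\alal$; see \cite{fkrs}. The weight is the degree plus $r$.

\begin{corollary}\label{cor:lkv}
We have $\ls=\lkv$ in depth $4$, and in depth $5$ for odd weights.
\end{corollary}
\begin{proof}
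If $A$ is $\push$-invariant, then
\[\sum_{i=0}^{r-1}A\vx{V_0,\dots,V_i,W,V_{i+1},\dots,V_{r-1}}=\sum_{i=0}^{r-1}A\vx{W,V_{i+1},\dots,V_{r-1},V_0,\dots,V_i}.\]
By \eqref{eq:vswap}, the right-hand side is the cyclic sum of $\swap(A)$. So elements of $\lkv$ have weakly alternal swappees, and Proposition \ref{prop:linear} applies. In depth $5$ and odd weight the degree is even, so $A=A^+$.
\end{proof}

\subsection{The twisted problem}
Let $\fE$ be a flexion unit, in the setting of \cite{kaw2}. We use \'Ecalle's dimorphic transportation, proved in \cite[Theorem 3.5]{kaw2}: the linear map $\adari(\fess)$ sends $\alal$ into $\alol$. By its definition, $\adari(\fess)(A)-A\in\Fil^{\ge m+1}$ whenever $A\in\Fil^{\ge m}$.

\begin{theorem}\label{thm:converse}
Let $B\in\ARI$ be alternal and even in length $1$.
\begin{enumerate}
\item If $\Eins(B)$ vanishes in lengths $2,3,4$, then $B\in\alol+\Fil^{\ge5}$.
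\item If it also vanishes in length $5$ and $(\pari\circ\Neg)(B)=-B$, then $B\in\alol+\Fil^{\ge6}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:weak}, the hypotheses of (1) survive the subtraction of an element of $\alol$. Suppose that $B\in\Fil^{\ge m}$ with $m\le4$, and put $A=\leng_m(B)$. If $m=1$, then $A\in\alal$ by the parity assumption. If $m\ge2$, the second sum of \eqref{eq:vins} vanishes in length $m$. So $\swap(A)$ is weakly alternal, and $A\in\alal$ by Proposition \ref{prop:linear}. In both cases $B-\adari(\fess)(A)\in\Fil^{\ge m+1}$. Doing this for $m=1,2,3,4$ proves (1).

For (2), choose $B'\in\alol$ with $B-B'\in\Fil^{\ge5}$. The involution $\pari\circ\Neg$ commutes with $\swap$. It also commutes with $\ganit(\foz)$, by \eqref{eq:ganit} and the oddness of $\fO$. It therefore preserves $\alol$, and we may replace $B'$ by its component with eigenvalue $-1$. Then $A=\leng_5(B-B')$ is $\Neg$-invariant and alternal, and its swappee is weakly alternal. By Proposition \ref{prop:linear} it lies in $\alal$, and $B-B'-\adari(\fess)(A)\in\Fil^{\ge6}$.
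\end{proof}

\section{Double shuffle and Kashiwara--Vergne structures}
\subsection{Definitions}
Let $\Gamma$ be a finite abelian group, written additively, and let $\mathcal A=\bbK\langle x,\,y_g\mid g\in\Gamma\rangle$. The weight of a word is its length, and its depth is its number of letters $y_g$. We write $(a\mid w)$ for the coefficient of $w$ in $a$. Let $t_g$ be the automorphism fixing $x$ with $t_g(y_h)=y_{g+h}$, and put $\psi^g=t_g(\psi)$.

On words in the letters $y_{k,g}$, with $k\ge1$ and $g\in\Gamma$, the harmonic product is defined by
\[y_{k,g}w*y_{l,h}w'=y_{k,g}(w*y_{l,h}w')+y_{l,h}(y_{k,g}w*w')+y_{k+l,g+h}(w*w').\]
For $\psi\in\mathcal A$, put
\[(\psi_*\mid y_{k_1,g_1}\cdots y_{k_r,g_r})=(\psi\mid x^{k_1-1}y_{g_1}\,x^{k_2-1}y_{g_1+g_2}\cdots x^{k_r-1}y_{g_1+\dots+g_r}),\]
and add the correction $\frac{(-1)^{r-1}}r(\psi\mid x^{r-1}y_0)$ when the word is $y_{1,0}^r$ with $r\ge2$. Racinet's Lie algebra $\dmr_0^\Gamma$ \cite[\S3]{racinet} consists of the Lie polynomials $\psi$ such that
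\begin{gather}
(\psi\mid x)=(\psi\mid y_0)=0,\qquad(\psi_*\mid w*w')=0\quad\text{for non-empty }w,w',\label{eq:dmr}\\
(\psi\mid x^{n-1}y_g)=(-1)^{n-1}(\psi\mid x^{n-1}y_{-g})\quad\text{for all }n\ge1,\ g\in\Gamma.\label{eq:parity}
\end{gather}
Let $d_\psi$ be the derivation with $d_\psi(x)=0$ and $d_\psi(y_g)=[y_g,\psi^g]$. The bracket of $\dmr_0^\Gamma$ is $\{\psi_1,\psi_2\}=d_{\psi_1}\psi_2-d_{\psi_2}\psi_1+[\psi_1,\psi_2]$, and it satisfies $d_{\{\psi_1,\psi_2\}}=[d_{\psi_1},d_{\psi_2}]$.

For $a$ without constant term, write $a=\sum_\ell\ell\,L_\ell(a)=\sum_\ell R_\ell(a)\,\ell$, summed over the generators $\ell$. Let $\tr$ be the projection to cyclic words. Following \cite{at}, the Lie algebra $\krv_m$ consists of the derivations $D$ of the free Lie algebra on $e_1,\dots,e_m$ such that $D(e_i)=[e_i,a_i]$ for some Lie elements $a_i$ with $(a_i\mid e_i)=0$, and
\[D\Bigl(\sum_ie_i\Bigr)=0,\qquad\dv(D)\coloneqq\sum_i\tr\bigl(R_{e_i}(a_i)e_i\bigr)=\tr\Bigl(f\bigl(\textstyle\sum_ie_i\bigr)-\sum_if(e_i)\Bigr)\]
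for some polynomial $f$. We take $m=|\Gamma|+1$, with generators $x$ and the $-y_g$. Their sum is $z=x-\sum_gy_g$.

Let $\dv^L(D)=\sum_i\tr(e_iL_{e_i}(a_i))$. If the $a_i$ have weight $n$, reversal of words turns $\dv^L(D)$ into $(-1)^{n-1}\dv(D)$. It fixes the traces of powers of linear elements. So we may use $\dv^L$ in the definition of $\krv_m$.

The elements $z$ and $y_g$ also generate $\mathcal A$ freely. For this alphabet, the operators attached to $y_g$ are $L'_g=L_{y_g}+L_x$ and $R'_g=R_{y_g}+R_x$, and those attached to $z$ are $L_x$ and $R_x$.

Let $\beta$ be the bilinear product on the span of the generators given by
\[\beta(y_g,y_h)=\delta_{g,h}\,y_g,\qquad\beta(x,y_h)=y_h,\qquad\beta(\,\cdot\,,x)=0.\]
Then $\beta(z,\cdot)=0$ and $\beta(y_g,z)=-y_g$. Let $\beta_i$ apply $\beta$ to the $i$-th and $(i+1)$-st letters of a word, and put
\[\mu=\sum_i\beta_i,\qquad\rho(\psi)=L_{y_0}(\psi)+\mu(\psi).\]
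For trivial $\Gamma$, this is a form of the reduced coaction. Its relation to the divergence appears in \cite{akkn,kuno,hr}, and Lemma \ref{lem:div} below adapts that idea.

\subsection{Translation into bimoulds}
For $a\in\mathcal A$ and $\mathbf v\in\Gamma^r$, put
\[a_{\mathbf v}(X_0,\dots,X_r)=\sum(a\mid x^{i_r}y_{v_r}x^{i_{r-1}}\cdots y_{v_1}x^{i_0})\,X_0^{i_0}\cdots X_r^{i_r}.\]
The operator $\ad x$ acts as multiplication by $X_r-X_0$. By Lazard elimination, a Lie polynomial $\psi$ with $(\psi\mid x)=0$ is a Lie polynomial in the $(\ad x)^k(y_g)$. Hence $\psi_{\mathbf v}$ is invariant under simultaneous translation of the $X_j$, and
\[B_\psi\vx{V_0,\dots,V_r}=\psi_{\mathbf v}(X_0,\dots,X_r),\qquad v_i=c_i+\dots+c_r,\]
defines an alternal bimould. By \eqref{eq:vswap}, its swappee is the generating function of $\psi_*$ without the correction.

Take $\fE\binom uv=1/u$. Then, with $V=\binom cX$ and $W=\binom h{X'}$,
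\begin{equation}\label{eq:divided}
-B\vx{\dots,V\diamond W,\dots}=\frac{B\vx{\dots,\binom{c+h}X,\dots}-B\vx{\dots,\binom{c+h}{X'},\dots}}{X-X'}.
\end{equation}
This is the generating function of the merged terms in the harmonic product. So $\Osh(\swap(B_\psi))$ is the generating function of the numbers $(\psi_*\mid y_{k,h}*w)$, again without the correction.

\begin{lemma}\label{lem:dictionary}
Let $W=\binom h0$, and put $v_i=c_i+\dots+c_r+h$ and $\mathbf X=(X_0,\dots,X_r)$. At $\vx{V_0,\dots,V_r,W}$, the two sides of \eqref{eq:senary} for $B_\psi$ are $(L'_h\psi)_{\mathbf v}(\mathbf X)$ and $(R'_0\psi^h)_{\mathbf v}(\mathbf X)$. If $h=0$, the value of $\Eins(B_\psi)$ there is $\rho(\psi)_{\mathbf v}(\mathbf X)$.
\end{lemma}
\begin{proof}
Setting a variable to $0$ selects the words in which the corresponding power of $x$ is trivial. For $X'=0$, the quotient \eqref{eq:divided} removes one $x$ from the corresponding power.

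Thus the two terms of \eqref{eq:vter} give $L_{y_h}\psi$ and $L_x\psi$. The two terms of \eqref{eq:vright} give $R_{y_{-h}}\psi$ and $R_x\psi$ with labels $v_i-h$, that is, $R_{y_0}\psi^h$ and $R_x\psi^h$ with labels $v_i$.

For $h=0$, the insertion of $W$ after $V_r$ in \eqref{eq:vins} gives $L_{y_0}\psi$. The other insertions give the contractions $y_gy_g\mapsto y_g$, and the second sum gives the contractions $xy_g\mapsto y_g$.

For $r=0$ there are no merged terms. The formulas still hold, because $L_x\psi$, $R_x\psi$ and $\mu\psi$ have no part of depth $0$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\psi$ be a Lie polynomial of weight $n$ with $(\psi\mid x)=0$. If $B_\psi$ satisfies \eqref{eq:senary}, there is a Lie polynomial $\varphi$ of weight $n$ such that
\begin{equation}\label{eq:special}
\sum_g[y_g,\psi^g]=[z,\varphi].
\end{equation}
For $n=1$ we can take $\varphi=0$.
\end{lemma}
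\begin{proof}
Lemma \ref{lem:dictionary} gives $L'_h\psi=R'_0\psi^h$ for all $h$. Applying the $t_g$, we get $L'_h\psi^g=R'_g\psi^h$ for all $g$ and $h$.

Let $\Lambda$ be the left-hand side of \eqref{eq:special}, written in the alphabet $z,y_g$. Its words that begin and end with letters $y$ add up to
\[\sum_{g,h}y_g(R'_h\psi^g-L'_g\psi^h)y_h=0.\]
For $n=1$ this says $\Lambda=0$. In general, form the polynomials $\Lambda_{\mathbf v}(Z_0,\dots,Z_r)$ with $z$ in place of $x$. They vanish for $Z_0=Z_r=0$, and they are translation invariant since $\Lambda$ is a Lie element. So they are divisible by $Z_r-Z_0$. This means that $\Lambda=[z,\varphi]$, where every word of $\varphi\in\mathcal A$ contains a letter $y$.

Let $\Delta$ be the coproduct for which the generators are primitive. Then $\Delta\varphi-\varphi\otimes1-1\otimes\varphi$ commutes with $z\otimes1+1\otimes z$. On the part of depths $(r,s)\ne(0,0)$, this commutator is multiplication by the non-zero polynomial $Z_r-Z_0+Z'_s-Z'_0$. The part of depths $(0,0)$ is zero. Hence $\varphi$ is primitive, so it is a Lie polynomial.
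\end{proof}

When \eqref{eq:special} holds, put $D_\psi=d_\psi+[\,\cdot\,,\varphi]$. Then
\[D_\psi(x)=[x,\varphi],\qquad D_\psi(y_g)=[y_g,\psi^g+\varphi],\qquad D_\psi(z)=0.\]
Let $\partial_g$ be the cyclic derivative with respect to $y_g$ in the alphabet $z,y_h$. Thus $\partial_g\tr(a)$ is $L'_g$ applied to the sum of all cyclic rotations of $a$.

\begin{lemma}\label{lem:div}
Let $\psi$ and $\varphi$ be Lie polynomials of weight $n\ge2$ satisfying \eqref{eq:special}. Then
\[\dv^L(D_\psi)=\sum_g\tr(y_gL_{y_g}\psi^g)\qquad\text{and}\qquad\partial_g\dv^L(D_\psi)=t_g\rho(\psi).\]
\end{lemma}
\begin{proof}
The contribution of $\varphi$ to $\dv^L$ is $\tr(\varphi)=0$, which gives the first formula. By \eqref{eq:special},
\begin{equation}\label{eq:omega}
\Omega\coloneqq\sum_gy_g\psi^g-z\varphi=\sum_g\psi^gy_g-\varphi z,
\end{equation}
so $\Omega$ is invariant under cyclic rotation of words. The values of $\beta$ on $z$ and the $y_g$ give
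\[\beta_1\Omega=\sum_gy_g(L'_g-L_x)\psi^g=\sum_gy_gL_{y_g}\psi^g.\]
Hence $\dv^L(D_\psi)=\tr(\beta_1\Omega)$. Since $\Omega$ is invariant, the $n$ rotations of $\beta_1\Omega$ are $\beta_1\Omega,\dots,\beta_n\Omega$. Their sum is
\[\mu\Omega=\sum_gy_g\bigl(L_{y_g}\psi^g+\mu\psi^g\bigr)-z\,\mu\varphi.\]
Applying $L'_g$ gives $L_{y_g}\psi^g+\mu\psi^g=t_g\rho(\psi)$.
\end{proof}

\subsection{The embedding and its image}
\begin{theorem}\label{thm:cyclotomic}
The map $\psi\mapsto D_\psi$ is an injective Lie algebra homomorphism $\dmr_0^\Gamma\to\krv_{|\Gamma|+1}$. If $\psi$ has weight $n$ and $\gamma=(\psi\mid x^{n-1}y_0)$, then
\begin{equation}\label{eq:div}
\dv(D_\psi)=\frac\gamma n\tr\Bigl(x^n+\sum_g(-y_g)^n-z^n\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:dmr} and \eqref{eq:parity}, we have $\gamma=0$ unless $n$ is odd and $n\ge3$. The correction in $\psi_*$ affects $(\psi_*\mid y_{k,h}*w)$ only for the product $y_{1,0}*y_{1,0}^{n-1}$, where it contributes $\gamma$. So \eqref{eq:dmr} shows that $\Eins(B_\psi)$ vanishes in lengths $r\ge2$ with $r\ne n$. If $n\ge2$, its component of length $n$ is $-\gamma$ when all $c_j$ are $0$, and zero otherwise. This component is invariant under $\push\circ\mantar$, since $n$ is odd when $\gamma\neq0$. The component of length $1$ is invariant by \eqref{eq:parity}. By Corollary \ref{cor:senary}, $B_\psi$ satisfies the senary relation, and Lemma \ref{lem:special} defines $D_\psi$.

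For $n=1$, both sides of \eqref{eq:div} are zero. For $n\ge2$, Lemma \ref{lem:dictionary} and the above description of $\Eins(B_\psi)$ give
\[\rho(\psi)=\gamma\,(x^{n-1}-y_0^{n-1}).\]
We have $\partial_g\tr(x^n)=nx^{n-1}$ and $\partial_g\tr(y_h^n)=n\delta_{g,h}y_g^{n-1}$. By Lemma \ref{lem:div}, the element
\[\dv^L(D_\psi)-\frac\gamma n\tr\Bigl(x^n-\sum_gy_g^n\Bigr)\]
is killed by every $\partial_g$. By Euler's identity, it is a multiple of $\tr(z^n)$. Setting all $y_g$ to $0$ shows that the multiple is $-\gamma/n$. This proves \eqref{eq:div} for $\dv^L$, and reversal of words gives it for $\dv$.

The derivation $[D_{\psi_1},D_{\psi_2}]-D_{\{\psi_1,\psi_2\}}$ is inner, given by a Lie element with no term of weight $1$. It kills $z$, so it is zero. Finally, suppose that $D_\psi=0$. Then $[x,\varphi]=0$, so $\varphi=0$. It follows that $[y_0,\psi]=0$, and $\psi=0$ by \eqref{eq:dmr}.
\end{proof}

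For trivial $\Gamma$, write $y=y_0$ and $y_k=y_{k,0}$. An element $D\in\krv_2$ of weight $n\ge2$, with $D(x)=[x,\varphi]$ and $D(y)=[y,\psi+\varphi]$, satisfies \eqref{eq:special} and equals $D_\psi$.

\begin{corollary}\label{cor:krv}
Let $D_\psi\in\krv_2$ have weight $n\ge6$. Then $(\psi_*\mid w*w')=0$ for all non-empty words $w,w'$ in the $y_k$ with at most $4$ letters in total. If $n$ is odd, the same holds with at most $5$ letters.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:div}, $\rho(\psi)$ is a combination of $x^{n-1}$ and $y^{n-1}$. By Lemma \ref{lem:dictionary} and translation invariance, $\Eins(B_\psi)$ vanishes in lengths $2,\dots,n-1$. This recovers a part of \cite{km}. The cyclic invariance of \eqref{eq:omega} shows that $z^{n-1}y$ and $yz^{n-1}$ have the same coefficient in $\psi$, so $B_\psi$ is even in length $1$. Moreover $(\pari\circ\Neg)(B_\psi)=(-1)^nB_\psi$.

Regard $B_\psi$ as a bimould independent of the $v_i$. By Theorem \ref{thm:converse}, the bimould $M_0=\ganit(\foz)^{-1}(\swap(B_\psi))$ is alternal up to length $4$, and up to length $5$ if $n$ is odd. For $\fO=1/v$, the operator $\ganit(\foz)$ sends alternal moulds to alternil ones, that is, to the solutions of the harmonic relations \cite{komiyama}. Applying this to the truncation of $M_0$ proves the claim. The correction in $\psi_*$ plays no role, since it has depth $n\ge6$.
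\end{proof}

\end{document}
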